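\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
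\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Semihomogeneous Bundles and Stability Conditions]{Semihomogeneous Bundles and Fourier-Mukai Symmetries of Stability Conditions on Abelian Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier-Mukai transforms, abelian threefolds, semihomogeneous bundles, Bridgeland stability conditions, Bogomolov-Gieseker inequality}

\begin{abstract}
We give a short proof of Piyaratne's theorem that Fourier-Mukai transforms between abelian threefolds identify certain Bridgeland stability conditions obtained by double tilting. The two hearts contain the same shifts of semihomogeneous bundles, and an Euler characteristic estimate then forces them to coincide. This comparison does not assume that either heart carries a stability condition. The existence of the stability conditions and the strong Bogomolov-Gieseker type inequality of Bayer, Macr\`i and Toda both follow from it.
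\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stability conditions on threefolds}
A stability condition in the sense of Bridgeland \cite{Bri} consists of the heart $\cA$ of a bounded t-structure and a homomorphism $Z\colon K(\cA)\to\mathbb{C}$. One requires that $Z$ sends nonzero objects to the upper half plane or to $\RR_{<0}$, and that Harder-Narasimhan filtrations exist for the resulting phases. As in \cite{Piy}, the support property is not part of our definition.

Let $X$ be a smooth complex projective threefold. Take $\Omega=B+i\sqrt3\alpha H$ with $B\in\NS_\RR(X)$, $H\in\NS_\QQ(X)$ ample and $\alpha\in\RR_{>0}$. Bayer, Macr\`i and Toda \cite{BMT} built a heart $\cA_\Omega$ by tilting $\Coh(X)$ twice, and conjectured that it forms a stability condition together with
\[
Z_\Omega(-)=-\int_X e^{-\Omega}\ch(-).
\]
They related this conjecture to an upper bound on $\ch_3$ of tilt stable objects.

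\subsection{Stability under Fourier-Mukai transforms}
Let $X,Y$ be abelian threefolds. Let $\cE$ be a vector bundle of rank $r$ on $X\times Y$ whose Fourier-Mukai functor $\Phi=\Phi_\cE^{X\to Y}\colon D^b(X)\to D^b(Y)$ is an equivalence. This covers the universal families of simple semihomogeneous bundles used in \cite{Piy}. Put
\[
D_X=c_1(\cE_{X\times\{y\}})/r,\qquad D_Y=c_1(\cE_{\{x\}\times Y})/r .
\]
An equivalence $\Psi$ acts by $\Psi\cdot(Z,\cA)=(Z\circ\Psi^{-1},\Psi(\cA))$. Our purpose is to give a short proof of the main theorem of Piyaratne \cite[Theorems 1.1 and 1.3]{Piy}, in the following explicit form.

\begin{thm}\label{thm:main}
Let $\ell_X\in\NS_\QQ(X)$ be ample, and let $\ell_Y\in\NS_\QQ(Y)$ be the ample class attached to it in Proposition \ref{prop:FM}. For any $\lambda\in\RR_{>0}$ put
\[
\Omega=-D_X+\lambda e^{i\pi/3}\ell_X,\qquad
\Omega'=D_Y-\lambda^{-1}e^{-i\pi/3}\ell_Y,\qquad
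\zeta=r\lambda^3\ell_X^3/6 .
\]
Then $(Z_\Omega,\cA_\Omega)$ and $(Z_{\Omega'},\cA_{\Omega'})$ are Bridgeland stability conditions, and
\[
\Phi[1]\cdot(Z_\Omega,\cA_\Omega)=(\zeta Z_{\Omega'},\cA_{\Omega'}).
\]
\end{thm}

We also recover the strong Bogomolov-Gieseker type inequality (\cite[Theorem 1.1]{BMS}, \cite[Theorem 1.4]{Piy}). It is not an input to our proof.

\begin{thm}\label{thm:BG}
Let $X$ be an abelian threefold, $H\in\NS_\QQ(X)$ ample, $B\in\NS_\RR(X)$ and $\alpha\in\RR_{>0}$. If $M$ is $\nu_{H,B,\alpha}$-stable and $\nu_{H,B,\alpha}(M)=0$, then
\[
\ch_3^B(M)\le\frac{\alpha^2}{6}H^2\ch_1^B(M).
\]
\end{thm}

\subsection{Main ingredients}
Both theorems follow quickly from the equality $\Phi[1](\cA_\Omega)=\cA_{\Omega'}$; see Section \ref{sec:BG}. The equality is proved in three steps.

\subsubsection{Common objects}
The classical Bogomolov inequality tells us which shift of a semihomogeneous bundle of slope $-D_X+t\ell_X$ lies in $\cA_\Omega$. The transform acts on slopes by $t\mapsto-1/t$. One reads off that $\Phi[1]$ carries these objects into $\cA_{\Omega'}$, and similarly for its inverse.

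\subsubsection{The hearts differ by at most one shift}
Otherwise, truncation produces a nonzero torsion free sheaf $G$ with $\Imm Z_\Omega(G)\ge0$ and with many vanishing $\Ext$ groups against semihomogeneous bundles (or the same on $Y$). These vanishings determine the signs of two twisted Euler characteristics of $G$. The signs contradict the identity \eqref{eq:cubic}, which is an instance of $x^3-y^3=3xy(x-y)+(x-y)^3$. This is the central step, Proposition \ref{prop:amplitude}.

\subsubsection{The hearts are equal}
What remains of the difference is an object of one heart whose shift by $\pm1$ lies in the other. Elementary sign conditions on its Chern character show that it is zero.

\subsection{Relation to earlier work}

\subsubsection{Known proofs}
Maciocia and Piyaratne \cite{MP1,MP2} treated principally polarized threefolds of Picard rank one, and \cite{Piy} extends their method to all abelian threefolds. That method follows the slope stability of each cohomology sheaf of a transform, and then the tilt stability of each cohomology object in the first tilt. It also uses Simpson's theorem on semistable reflexive sheaves. Our Sections \ref{sec:euler} and \ref{sec:hearts} replace this analysis, which occupies Sections 6 and 8--11 of \cite{Piy}.

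Bayer, Macr\`i and Stellari \cite{BMS} prove Theorem \ref{thm:BG} by a wall-crossing induction on the discriminant, followed by estimates for pullbacks under multiplication maps. These estimates rest on bounds for sections of semistable sheaves. To reach Theorem \ref{thm:main} from there one still has to compare two stability conditions. Such a comparison is available from the classification of Fu, Li and Zhao \cite{FLZ} when the twists are proportional to the polarizations; see also \cite{OPT} for the action of autoequivalences on the stability manifold. Our proof needs neither the induction, nor the section bounds, nor the stability manifold.

Stability conditions are now known to exist on all smooth projective varieties \cite{Li2}. On arbitrary threefolds this has led to double tilt descriptions at large volume \cite{CF} and to inequalities with an error term \cite{LLPZ}. We do not use these results.

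\subsubsection{Borrowed ideas}
Deducing the inequality from an equivalence of hearts is the strategy of \cite{MP1,MP2,Piy}. Using semihomogeneous bundles to bound the distance between two stability conditions comes from \cite{FLZ}; see also \cite{Pol}. Our truncation arguments are modelled on \cite[Section 2.2]{LMPSZ}, and working with a heart and $\Imm Z$ alone is in the spirit of \cite{Li1}. Lemma \ref{lem:sign} can be deduced from the continuity of the cohomological rank functions of Jiang and Pareschi \cite[Theorem 3.2]{JP}. We prove it directly, by the comparison of $m^6$ with $m^4$ introduced in \cite{BMS}. The slope bounds in Lemma \ref{lem:heart}, Lemma \ref{lem:extremal} and the formula in Proposition \ref{prop:FM} are known (compare \cite{MP1,PT}, \cite[Proposition 7.4.1]{BMT} and \cite[Section 3]{Piy}), and we include proofs of all three.

The new points are the comparison of the hearts before any stability condition is known to exist, and the resulting direct proof of the Harder-Narasimhan property.

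\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item We work over $\mathbb{C}$, all functors are derived, and $\ch^B=e^{-B}\ch$.
\item A heart $\cA$ has t-structure $(\cD_\cA^{\le0},\cD_\cA^{\ge0})$ and cohomology functors $H^i_\cA$. For $\cA=\Coh(X)$ we write $\cH^i$.
\item $\Coh_0(X)$ is the category of sheaves with finite support.
\item HN stands for Harder-Narasimhan.
\end{itemize}

\section{Preliminaries}

\subsection{The double tilting construction}\label{sec:tilt}
Let $X$ be a smooth projective threefold. Fix $D\in\NS_\RR(X)$, an ample $H\in\NS_\QQ(X)$, and real numbers $a<b$. Put
\[
\alpha=(b-a)/2,\qquad \beta=(a+b)/2,\qquad B=D+\beta H,\qquad \Omega=B+i\sqrt3\alpha H .
\]
Let $v=(v_0,v_1,v_2,v_3)$ with $v_i=i!\,H^{3-i}\ch_i^D$. We shall use the additive functions
\begin{align*}
d_t&=v_1-tv_0=H^2\ch_1^{D+tH},\\
I&=v_2-(a+b)v_1+ab\,v_0=2H\ch_2^B-\alpha^2H^3\ch_0,\\
p_t&=v_3-3tv_2+3t^2v_1-t^3v_0=6\ch_3^{D+tH}.
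\end{align*}
Thus $6Z_\Omega=-p_{\beta+i\sqrt3\alpha}$, and $\Imm Z_\Omega$ is a positive multiple of $I$. Expanding both sides shows that
\begin{equation}\label{eq:cubic}
p_a-p_b=3(b-a)\,I+(b-a)^3v_0 .
\end{equation}

The slope of a sheaf is $v_1/v_0$, or $+\infty$ for a torsion sheaf. By the \emph{slopes} of a sheaf we mean those of its HN factors. Let $G\ne0$ be torsion free and slope semistable of slope $s$, and let $\gamma=\ch_1^{D+sH}(G)$, so that $H^2\gamma=0$. The Bogomolov inequality and the Hodge index theorem give $2\rk(G)H\ch_2^{D+sH}(G)\le H\gamma^2\le0$. Hence $v_2(G)\le s^2v_0(G)$, that is,
\begin{equation}\label{eq:Bog}
I(G)\le(s-a)(s-b)\,v_0(G).
\end{equation}
We call $G$ \emph{extremal} if equality holds. This condition does not depend on $a,b$. It forces $\gamma=0$, so that $c_1(G)/\rk(G)=D+sH$.

Let $\cT_t$ and $\cF_t$ consist of the sheaves with all slopes $>t$ and all slopes $\le t$, respectively. On the tilted heart $\cB_t=\langle\cF_t[1],\cT_t\rangle$ we have $d_t\ge0$. Write $\cB=\cB_\beta$. If $K\in\cB$ and $d_\beta(K)=0$, then $\cH^0(K)$ has dimension at most one and all slopes of $\cH^{-1}(K)$ equal $\beta$. So by \eqref{eq:Bog},
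\begin{equation}\label{eq:pos}
K\in\cB,\ d_\beta(K)=0\ \Longrightarrow\ I(K)\ge0,\text{ with equality only if }K\in\Coh_0(X).
\end{equation}

The tilt slope on $\cB$ is $\nu=\nu_{H,B,\alpha}=I/(2d_\beta)$, with value $+\infty$ when $d_\beta=0$. An object $E$ is tilt (semi)stable if $\nu(K)<(\le)\,\nu(E/K)$ for all $0\ne K\subsetneq E$. HN filtrations for $\nu$ exist (\cite[Section 3]{BMT}; for irrational parameters, \cite[Appendix B]{BMS}). They give a torsion pair $(\cT',\cF')$ on $\cB$, whose members have all HN factors of tilt slope $>0$ and $\le0$, respectively. The double tilted heart is
\[
\cA_\Omega=\cA_{a,b}=\langle\cF'[1],\cT'\rangle .
\]
Nonzero objects of $\cF'$ have $d_\beta>0$ and $I\le0$. Objects of $\cT'$ have $I\ge0$, and by \eqref{eq:pos} those with $I=0$ are exactly the objects of $\Coh_0(X)$.

\subsection{Some properties of the double tilted heart}

\begin{lem}\label{lem:heart}
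Let $E\in\cA_{a,b}$, and write $0\to M[1]\to E\to T\to0$ with $M\in\cF'$ and $T\in\cT'$.
\begin{enumerate}
\item We have $I(E)\ge0$. The cohomology sheaves of $E$ lie in degrees $-2,-1,0$, with $\cH^{-2}(E)\in\cF_a$ and $\cH^0(E)\in\cT_b$.
\item The functions $d_a$ and $d_b$ are bounded below on the subobjects of $E$ in $\cA_{a,b}$.
\item If $I(E)=0$, then $T\in\Coh_0(X)$, $d_a(E)\le0$ and $d_b(E)\le0$. If moreover $d_a(E)=d_b(E)=0$, then $E\in\Coh_0(X)$.
\item Let $I(E)=0$ and $M\ne0$. If $d_b(E)=0$, then $M$ is an extremal sheaf of slope $b$. If $d_a(E)=0$, then $\cH^{-1}(M)$ is an extremal sheaf of slope $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $I(E)=I(T)-I(M)\ge0$, and the range of degrees is clear. Let $G$ be the first HN factor of $\cH^{-2}(E)=\cH^{-1}(M)$, of slope $s\le\beta$. Then $G[1]\subset M$ in $\cB$, so $I(G)\ge0$, and \eqref{eq:Bog} gives $s\le a$. If $\cH^0(E)=\cH^0(T)$ has positive rank, its last HN factor $G$ has finite slope $s>\beta$ and is a quotient of $T$ in $\cB$. So $I(G)>0$, and \eqref{eq:Bog} gives $s>b$.

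(2) Let $t\in\{a,b\}$. By (1), objects of $\cA_{a,b}$ have $\cB_t$-cohomology only in degrees $-1$ and $0$. Hence $K\subset E$ implies $H^{-1}_{\cB_t}(K)\subset H^{-1}_{\cB_t}(E)$, and
\[
d_t(K)\ge-d_t\bigl(H^{-1}_{\cB_t}(K)\bigr)\ge-d_t\bigl(H^{-1}_{\cB_t}(E)\bigr).
\]

(3) Here $I(T)=I(M)=0$. So $T\in\Coh_0(X)$, and every quotient of $M$ in $\cB$ has $I\ge0$. The argument of (1) now shows that the slopes of $\cH^0(M)$ are at least $b$. Thus for $t\in\{a,b\}$ both summands in
\begin{equation}\label{eq:summands}
-d_t(E)=d_t(M)=d_t(\cH^0(M))+d_t(\cH^{-1}(M)[1])
\end{equation}
are nonnegative. If $d_a(E)=d_b(E)=0$, then $d_\beta(M)=0$ and so $M=0$.

(4) Suppose that \eqref{eq:summands} vanishes for $t=b$. Then $\cH^{-1}(M)=0$, all finite slopes of the sheaf $M$ equal $b$, and its torsion subsheaf has $d_\beta=0$. That subsheaf is a subobject in $\cB$, so it lies in $\cF'$ and is zero. As $I(M)=0$, the sheaf $M$ is extremal.

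Suppose that \eqref{eq:summands} vanishes for $t=a$. Then $\cH^0(M)$ has dimension at most one, and $\cH^{-1}(M)$ is semistable of slope $a$; it is nonzero because $d_\beta(M)>0$. Since $I(\cH^{-1}(M))=I(\cH^0(M))\ge0$, equality holds in \eqref{eq:Bog}.
\end{proof}

\begin{lem}\label{lem:extremal}
Let $V$ be an extremal sheaf of slope $t$, and assume that $V$ is locally free if $t\le b$. Then $\cA_{a,b}$ contains
\[
V\ \text{ if } t>b,\qquad V[1]\ \text{ if } a<t\le b,\qquad V[2]\ \text{ if } t\le a .
\]
\end{lem}

\begin{proof}
If $t=\beta$, then $d_\beta(V[1])=0$ and so $V[1]\in\cT'$. Let $t\ne\beta$, and let $W$ be whichever of $V$, $V[1]$ lies in $\cB$. The function
\[
g(s)=\frac{(s-a)(s-b)}{s-\beta}=(s-\beta)-\frac{\alpha^2}{s-\beta}
\]
is increasing on each side of $\beta$, and $I(W)=g(t)d_\beta(W)$. In view of the sign of $g(t)$, it suffices to show that $W$ is tilt semistable. Take $0\to K\to W\to Q\to0$ in $\cB$.

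If $t>\beta$, then $K\in\cT_\beta$ is an extension of a subsheaf of $V$ by $\cH^{-1}(Q)\in\cF_\beta$. Its slopes therefore lie in $(\beta,t]$. Summing \eqref{eq:Bog} over its HN factors gives $I(K)\le g(t)d_\beta(K)$.

If $t<\beta$, then $Q[-1]\in\cF_\beta$ is an extension of $\cH^0(K)\in\cT_\beta$ by a quotient of $V$. Its slopes lie in $[t,\beta]$, and \eqref{eq:Bog} gives $I(Q)\ge g(t)d_\beta(Q)$. So again $I(K)\le g(t)d_\beta(K)$.

This inequality shows that $K$ does not destabilize $W$ when $d_\beta(K)>0$. When $d_\beta(K)=0$, it gives $K\in\Coh_0(X)$ by \eqref{eq:pos}, and then $K=0$ because $\Hom(\cO_x,W)=0$ for all $x$.
\end{proof}

\subsection{Abelian varieties}
Let $X$ be an abelian variety with dual $\widehat X$. A point $z=(x,P)\in X\times\widehat X$ acts on $D^b(X)$ by $T_z=t_x^*(-)\otimes P$. A vector bundle $V$ is \emph{semihomogeneous} if its stabilizer, a closed subgroup of $X\times\widehat X$, surjects onto $X$. Taking determinants shows that this projection has finite kernel, so it is equivalent to ask that the stabilizer have dimension at least $\dim X$. Put $\delta(V)=c_1(V)/\rk(V)$. Besides general Fourier-Mukai theory \cite{Huy}, we use two classical facts.

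\begin{enumerate}[label=(S\arabic*)]
\item (Mukai \cite[Sections 4--6]{Muk}.) Tensor products, duals and direct images under isogenies preserve semihomogeneity. A semihomogeneous bundle $V$ pulls back, under some isogeny, to an iterated extension of line bundles with a common class in $\NS$. Consequently $V$ is slope semistable and $\ch(V)=\rk(V)e^{\delta(V)}$. Moreover, its cohomology is concentrated in degree $0$ if $\delta(V)$ is ample, and in degree $\dim X$ if $-\delta(V)$ is ample.
\item (Orlov \cite[Section 2]{Orl}.) For any equivalence $\Phi\colon D^b(X)\to D^b(Y)$ between abelian varieties, there is an isomorphism $\theta\colon X\times\widehat X\to Y\times\widehat Y$ such that $\Phi\circ T_z\cong T_{\theta(z)}\circ\Phi$ for all $z$.
\end{enumerate}

\begin{defi}
Let $X$ be an abelian threefold and let $D$ be rational. A \emph{test bundle} of slope $t\in\QQ\setminus\{0\}$ is a semihomogeneous bundle $V$ with $\delta(V)=D+tH$. It is extremal by (S1). The \emph{test objects} of $\cA_{a,b}$ are the skyscraper sheaves $\cO_x$ and the shifts of test bundles listed in Lemma \ref{lem:extremal}.
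\end{defi}

\section{Fourier-Mukai Transforms of Chern Characters and Test Bundles}

Let $\Phi$ be as in the introduction, let $\ell_X\in\NS_\QQ(X)$ be ample, and put $\rho=r\ell_X^3/6$.

\begin{prop}\label{prop:FM}
There is an ample class $\ell_Y\in\NS_\QQ(Y)$ such that the cohomological transform satisfies
\begin{equation}\label{eq:Gauss}
\Phi^H(e^{-D_X+t\ell_X})=\rho\,t^3e^{D_Y-\ell_Y/t}\qquad(t\ne0).
\end{equation}
With $(D,H)=(-D_X,\ell_X)$ on $X$ and $(D,H)=(D_Y,\ell_Y)$ on $Y$, the following hold.
\begin{enumerate}
\item For $E\in D^b(X)$ we have $p_t(E)=\rho\,t^3p_{-1/t}(\Phi E)$. Equivalently,
\[
\rho\,v(\Phi E)=(v_3,-v_2,v_1,-v_0)(E).
\]
\item Let $V$ be a test bundle of slope $t$ on $X$. Then $\Phi(V)$ for $t>0$, and $\Phi(V)[3]$ for $t<0$, is a test bundle $\widehat V$ of slope $-1/t$. Every test bundle on $Y$ arises in this way.
\end{enumerate}
\end{prop}

\begin{proof}
By (S2) and the uniqueness of kernels, the stabilizer of $\cE$ has dimension at least six. So $\cE$ is semihomogeneous, and $\ch(\cE)=re^{D_X+D_Y+P}$ with $P$ in the summand $\Hom(Y,\widehat X)_\QQ$ of $\NS_\QQ(X\times Y)$. Since $\ell_X$ is ample, $P$ is the mixed component of $(\pi_X+\varphi\pi_Y)^*\ell_X$ for some $\varphi\in\Hom(Y,X)_\QQ$, where $\pi_X,\pi_Y$ are the projections. Set $\ell_Y=\varphi^*\ell_X$. For rational $t\ne0$ we complete the square:
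\[
t\ell_X+P=t\eta-\ell_Y/t,\qquad\text{where }\eta=(\pi_X+t^{-1}\varphi\pi_Y)^*\ell_X .
\]
We have $\eta^4=0$, and $\eta$ restricts to $\ell_X$ on the fibres of $\pi_Y$. Hence $\pi_{Y*}e^{t\eta}=t^3\ell_X^3/6$. This proves \eqref{eq:Gauss} for rational $t$, and so for all $t\neq0$, as both sides are polynomial in $t$.

Part (1) follows because $\Phi^H$ preserves the Euler pairing. For $E=\cO_x$ it gives $\rho r\ell_Y^3=6$. Thus $\ell_Y^3\ne0$, so a multiple of $\varphi$ is an isogeny and $\ell_Y$ is ample.

For (2), note that $V\otimes\cE_{X\times\{y\}}$ is semihomogeneous with $\delta=t\ell_X$. By (S1) and base change, $\widehat V$ is a vector bundle. It is semihomogeneous by (S2), and \eqref{eq:Gauss} gives $\delta(\widehat V)=D_Y-\ell_Y/t$. The same reasoning, applied to $\Phi^{-1}=\Phi^{Y\to X}_{\cE^\vee}[3]$, shows that $\Phi^{-1}$ takes test bundles to shifts of test bundles.
\end{proof}

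\section{The Bogomolov-Gieseker Type Inequality and Stability Conditions}\label{sec:BG}

Fix $\lambda\in\RR_{>0}$. Keep the pairs $(D,H)$ of Proposition \ref{prop:FM}, and take
\[
(a,b)=(0,\lambda)\ \text{ on }X,\qquad (a,b)=(-1/\lambda,0)\ \text{ on }Y.
\]
These choices give the classes $\Omega,\Omega'$ of Theorem \ref{thm:main}. Write $\cA^X=\cA_\Omega$, $\cA^Y=\cA_{\Omega'}$ and $\Psi=\Phi[1]$. From Proposition \ref{prop:FM}(1) and $(\lambda e^{i\pi/3})^3=-\lambda^3$ we get
\begin{equation}\label{eq:charges}
I(E)=v_2(E)-\lambda v_1(E)=\rho\lambda\,I(\Psi E),\qquad Z_\Omega(E)=\rho\lambda^3Z_{\Omega'}(\Psi E).
\end{equation}

\begin{thm}\label{thm:hearts}
We have $\Psi(\cA^X)=\cA^Y$.
\end{thm}

The proof is given in Sections \ref{sec:euler} and \ref{sec:hearts}, and does not use the rest of the present section. Here we draw the consequences. For $E\in D^b(X)$ put
\[
w_1(E)=\lambda^2d_0(E),\qquad w_2(E)=\lambda^2d_\lambda(E),\qquad
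w_3(E)=\rho\lambda\,d_{-1/\lambda}(\Psi E)=\lambda v_2(E)-v_3(E).
\]
The four linear forms $I,w_1,w_2,w_3$ determine $v$, and a direct computation gives
\begin{equation}\label{eq:Z}
6Z_\Omega=w_1+w_2+w_3+\tfrac12(1+3\sqrt3\,i)\lambda I .
\end{equation}
Let $E\in\cA^X$. By Theorem \ref{thm:hearts}, Lemma \ref{lem:heart} applies to both $E$ and $\Psi E$. Therefore:
\begin{enumerate}[label=(\alph*)]
\item if $I(E)=0$, then $w_j(E)\le0$ for $j=1,2,3$;
\item each $w_j$ is bounded below on the subobjects of $E$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
Put $D=B-\alpha H$, $\lambda=2\alpha$ and $(a,b)=(0,\lambda)$. In the first two cases below, $M$ need only be tilt semistable.

Suppose that $D$ is integral. Let $\ell_X=H$, and let $\cE$ be the Poincar\'e bundle on $X\times\widehat X$ tensored with a line bundle of class $-D$ on $X$. As $M[1]\in\cA^X$ and $I(M)=0$, property (a) gives
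\[
6\ch_3^B(M)-\alpha^2H^2\ch_1^B(M)=-w_3(M)-\alpha I(M)=w_3(M[1])\le0 .
\]

Suppose that $D$ is rational. Choose $m>0$ with $m^2D$ integral, and let $[m]$ be multiplication by $m$ on $X$. Tilt semistability is preserved by pullback along \'etale Galois covers \cite[Section 6]{BMS}. So $[m]^*M$ is $\nu_{m^2H,m^2B,\alpha}$-semistable of tilt slope zero, and the first case applies to it. Both sides of the inequality have been multiplied by $m^6$.

Finally suppose that $D$ is irrational. Then there is no extremal sheaf of slope $0$, so Lemma \ref{lem:heart}(4) gives $v_1(M)\ne0$. For rational $D'$ near $D$, let $2\alpha'=v_2(M)/v_1(M)$, computed with the twist $D'$, and let $B'=D'+\alpha'H$. Then $\nu_{H,B',\alpha'}(M)=0$, and $(B',\alpha')\to(B,\alpha)$ as $D'\to D$. Tilt stability is an open condition on $(B,\alpha)$ \cite[Section 2 and Appendix B]{BMS}, so the inequality follows in the limit.
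\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:hearts} and \eqref{eq:charges}, it remains to show that $(Z_\Omega,\cA^X)$ is a stability condition. Let $0\ne E\in\cA^X$, so that $I(E)\ge0$. If $I(E)=0$, then the $w_j(E)$ are nonpositive by (a). They are not all zero, since $v(E)\ne0$ by Lemma \ref{lem:heart}(3). Hence $Z_\Omega(E)\in\RR_{<0}$ by \eqref{eq:Z}.

By \cite[Proposition 2.4]{Bri}, the HN property holds if no $E$ has an infinite descending chain of subobjects with strictly increasing phases, or an infinite chain of quotients with strictly decreasing phases. Taking kernels in the second case, either chain starting at $E$ would give infinitely many values $v(K)$ among the subobjects $K\subset E$ of phase at least that of $E$. Such subobjects satisfy
\[
0\le I(K)\le I(E),\qquad \Ree Z_\Omega(K)\le\max\{0,\Ree Z_\Omega(E)\}.
\]
By \eqref{eq:Z}, the sum of the $w_j(K)$ is bounded above, and by (b) each of them is bounded below. So $v(K)$ is bounded. Since $D_X$ and $\ell_X$ are rational, $v$ takes values in a lattice, and only finitely many values occur.
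\end{proof}

\section{Euler Characteristics of Sheaves on Abelian Threefolds}\label{sec:euler}

In this section $X$ is any abelian threefold, and $D,H$ are any rational classes with $H$ ample.

\begin{lem}\label{lem:sign}
Let $c\in\RR$, and let $E=G$ or $E=G[1]$ for a coherent sheaf $G$. Suppose that every test bundle $V$ of slope $t$ sufficiently close to $c$ satisfies
\[
\Hom(V,E)=0\ \text{ if }t>c,\qquad \Hom(E,V[1])=0\ \text{ if }t<c.
\]
Then $p_c(E)\le0$.
\end{lem}

\begin{proof}
Fix a very ample line bundle $L$ of class $nH$ and a smooth surface $S\in|L^2|$. Let $m$ be a large integer with $m^2D$ integral. Let $k$ be the largest integer with $kn<m^2c$, and let $N$ be a line bundle of class $m^2D+knH$. The map $[m]$ acts on $\NS(X)$ by $m^2$, and $[m]^*[m]_*N$ is a sum of translates of $N$. Hence $V^-=[m]_*N$ and $V^+=[m]_*(N(S))$ are test bundles, of slopes
\[
t^-=\frac{kn}{m^2}<c<t^+=\frac{(k+2)n}{m^2}.
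\]
These slopes tend to $c$, and they are nonzero for large $m$.

Put $F=[m]^*E\otimes N^{-1}$. As $[m]$ is finite and \'etale, $[m]_*$ is left adjoint to $[m]^*$. Using also Serre duality, we get
\[
H^0(F(-S))=\Hom(V^+,E)=0,\qquad H^2(F)=\Hom(E,V^-[1])^*=0 .
\]
The hypercohomology of $F$ lies in degrees $-1,\dots,3$. Therefore
\begin{equation}\label{eq:growth}
\tfrac16m^6\,p_{t^-}(E)=\chi(F)\le h^0(F)\le h^0(F|_S).
\end{equation}

To bound the last term, fix a bounded above resolution $P^\bullet\to E$, independent of $m$, in which each term is a finite sum of line bundles $L^{-j}$ with $D+(jn+c-1)H$ ample. For large $m$, every $[m]^*P^i\otimes N^{-1}$ is then a sum of anti-ample line bundles. By Kodaira vanishing, its restriction to $S$ has cohomology only in degree two. Hence
\[
h^0(F|_S)\le h^2\bigl(S,[m]^*P^{-2}\otimes N^{-1}\bigr)=\chi\bigl(S,[m]^*P^{-2}\otimes N^{-1}\bigr)=O(m^4).
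\]
The last estimate is Riemann-Roch on $S$, for a fixed number of line bundles whose classes are $O(m^2)$. Now divide \eqref{eq:growth} by $m^6$ and let $m\to\infty$.
\end{proof}

\begin{cor}\label{cor:extremal}
An extremal sheaf $G$ of slope $c$ satisfies $p_c(G)\le0$.
\end{cor}

\begin{proof}
Let $V$ be a test bundle of slope $t$. If $t>c$, then $\Hom(V,G)=0$ by slope semistability. If $t<c$, choose $t<a<b<c$. By Lemma \ref{lem:extremal}, both $G$ and $V[2]$ lie in the heart $\cA_{a,b}$, so $\Hom(G,V[1])=0$. Apply Lemma \ref{lem:sign}.
\end{proof}

\section{Equivalence of the Double Tilted Hearts}\label{sec:hearts}

\begin{prop}\label{prop:amplitude}
Let $X,D,H$ be as in Section \ref{sec:euler}, and let $\cA=\cA_{a,b}$ for real $a<b$. If the heart $\cC$ of a bounded t-structure on $D^b(X)$ contains all test objects of $\cA$, then $\cC\subset\cD_\cA^{\le1}$.
\end{prop}

\begin{proof}
Suppose that $F\in\cC$ has top cohomology $E=H^n_\cA(F)\ne0$ with $n\ge2$. Let $U$ be a test object and $j\le1$. Truncation with respect to $\cA$ gives an exact sequence
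\[
\Hom\bigl((\tau_{<n}F)[1],U[j-n]\bigr)\to\Hom(E,U[j])\to\Hom(F,U[j-n]).
\]
The left group vanishes because $U\in\cA$, and the right one because $F,U\in\cC$. Thus
\begin{equation}\label{eq:vanish}
\Hom(E,U)=\Hom(E,U[1])=0\qquad\text{for all test objects }U .
\end{equation}
Taking $U=\cO_x$ for all $x$, we find $\cH^0(E)=\cH^{-1}(E)=0$. So $E=G[2]$ for a nonzero torsion free sheaf $G$, by Lemma \ref{lem:heart}(1).

Let $V$ be a test bundle of slope $t$. Then
\begin{align*}
\Hom(V,G)&=\Hom(V[1],E[-1])=0&&(a<t<b),\\
\Hom(G,V[1])&=\Hom(E,V[2][1])=0&&(t<a),\\
\Hom(V,G[1])&=\Hom(V,E[-1])=0&&(t>b),\\
\Hom(G[1],V[1])&=\Hom(E,V[1][1])=0&&(a<t<b).
\end{align*}
Indeed, the first and third groups are negative $\Ext$ groups between objects of $\cA$, and the other two vanish by \eqref{eq:vanish}. Lemma \ref{lem:sign}, applied to $G$ at $a$ and to $G[1]$ at $b$, gives $p_a(G)\le0\le p_b(G)$. On the other hand $I(G)=I(E)\ge0$ and $v_0(G)>0$, so \eqref{eq:cubic} gives $p_a(G)>p_b(G)$. This is a contradiction.
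\end{proof}

We return to the notation of Theorem \ref{thm:hearts}.

\begin{prop}\label{prop:shift}
Let $E\in\cA^X$, and suppose that $E'=\Psi(E)[\epsilon]$ lies in $\cA^Y$ for some $\epsilon\in\{1,-1\}$. Then $E=0$.
\end{prop}

\begin{proof}
By \eqref{eq:charges}, $I(E)=-\rho\lambda I(E')$. Both $I(E)$ and $I(E')$ are nonnegative, so both vanish. Thus $v_2(E)=\lambda v_1(E)$, and Proposition \ref{prop:FM}(1) gives
\[
\rho\,v_1(E')=-\lambda v_1(E),\qquad \rho\,v_3(E')=-v_0(E).
\]
Recall that $a=0$ on $X$ and $b=0$ on $Y$. By Lemma \ref{lem:heart}(3), the function $d_0=v_1$ is nonpositive on both $E$ and $E'$. Hence $v_1(E)=v_1(E')=0$.

By Lemma \ref{lem:heart}(4), $E'$ is an extension of some $T\in\Coh_0(Y)$ by $M[1]$, where $M$ is zero or an extremal sheaf of slope $0$. Corollary \ref{cor:extremal} gives $v_3(E')=v_3(T)-p_0(M)\ge0$, that is, $v_0(E)\le0$. Therefore $d_\lambda(E)=-\lambda v_0(E)\ge0$, and Lemma \ref{lem:heart}(3) forces $E\in\Coh_0(X)$.

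Finally, $\Psi(\cO_x)=\cE_{\{x\}\times Y}[1]$ lies in $\cA^Y$ by Lemma \ref{lem:extremal}. So $\Psi(E)$ and $\Psi(E)[\epsilon]$ both lie in $\cA^Y$, and $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hearts}]
Proposition \ref{prop:FM}(2) gives the first three rows of the following table. The last two record $\Phi(\cO_x)$ and $\Phi^{-1}(\cO_y)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|cc}
U&\text{slope on }X&\Psi(U)&\text{slope on }Y\\ \hline
V&t>\lambda&\widehat V[1]&-1/\lambda<-1/t<0\\
V[1]&0<t\le\lambda&\widehat V[2]&-1/t\le-1/\lambda\\
V[2]&t<0&\widehat V&-1/t>0\\
\cO_x&+\infty&\cE_{\{x\}\times Y}[1]&0\\
\cE^\vee_{X\times\{y\}}[2]&0&\cO_y&+\infty
\end{array}
\]
In every row, $U\in\cA^X$ and $\Psi(U)\in\cA^Y$ by Lemma \ref{lem:extremal}. All test objects on either side occur in the table. Put $\cA=\cA^X$ and $\cC=\Psi^{-1}(\cA^Y)$. Proposition \ref{prop:amplitude}, applied on $X$ and on $Y$, gives
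\[
\cD_\cC^{\le0}\subset\cD_\cA^{\le1},\qquad \cD_\cA^{\le0}\subset\cD_\cC^{\le1}.
\]
Taking right orthogonals in the first inclusion and shifting, we also get $\cD_\cA^{\ge1}\subset\cD_\cC^{\ge0}$.

Let $F\in\cC$ and $E=H^1_\cA(F)$. Truncation with respect to $\cA$ gives a distinguished triangle
\[
F\to E[-1]\to(\tau_{\le0}F)[1].
\]
The outer terms lie in $\cD_\cC^{\le0}$, and hence so does $E[-1]$. Also $E[-1]\in\cD_\cA^{\ge1}\subset\cD_\cC^{\ge0}$. Thus $E[-1]\in\cC$, and Proposition \ref{prop:shift} with $\epsilon=-1$ gives $E=0$. This proves $\cD_\cC^{\le0}\subset\cD_\cA^{\le0}$. Exchanging the roles of $\cA$ and $\cC$, and using $\epsilon=1$, gives the opposite inclusion. So the two t-structures coincide.
\end{proof}

\begin{rmk}
Theorem \ref{thm:hearts} also applies to $\Phi^{Y\to X}_{\cE^\vee}=\Phi^{-1}[-3]$ and $\ell_Y$, for which the induced class is $\ell_X$ by \eqref{eq:Gauss}. It follows that $\Phi[2]$ identifies the double tilted hearts of $-D_X+\lambda e^{2\pi i/3}\ell_X$ and $D_Y-\lambda^{-1}e^{-2\pi i/3}\ell_Y$. Thus both cases of \cite[Conjecture 1.5]{Piy} in dimension three are covered, for every real $\lambda>0$.
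\end{rmk}

\end{document}
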